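\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tgam}{\widetilde{\gamma}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Broken Ray Tomography and Scattering Rigidity Through a Small Window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{44A12, 53C65, 53C24, 32D15, 37C83}
\keywords{inverse problems, broken ray transform, scattering rigidity, twistor space}

\begin{document}

\begin{abstract}
We study broken rays in a convex polygon with mirrored sides, observed through an arbitrarily small open subset $E$ of the boundary. For every rational convex polygon, in particular the square, and for a generic convex polygon, we prove that the attenuated broken ray transform is injective on compactly supported $L^2$ functions. The attenuation may be any smooth scalar or matrix function that is constant near the boundary. We also prove uniqueness in the nonlinear problem: the first return map to $E$ determines, up to isometry, a compactly supported $C^2$-small perturbation of the Euclidean metric. For negatively curved perturbations of a hyperbolic reflection polygon no smallness is needed. The proofs extend solutions of the transport equation holomorphically in the direction variable, and use this to separate the first passage of a ray from all later ones.
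\end{abstract}

\maketitle

\section{Introduction}

Let the sides of a convex polygon $\Omega$ be mirrors, except for an open window $E\subset\partial\Omega$ at which rays are emitted and recorded. This article concerns two questions. Do the attenuated integrals of a function over the broken rays from $E$ to $E$ determine the function? If the medium is inhomogeneous, does the map taking an incoming ray to the outgoing one determine the metric? We treat both for windows of arbitrarily small size.

Hubenthal studied the first question on the square \cite{Hub14}, and later for flat mirrors in $\R^n$ \cite{Hub15}. He unfolds broken rays into lines, obtains injectivity from the analytic microlocal method of \cite{FSU}, and perturbs the result by means of an elliptic estimate. The method has two limitations. First, the function must be supported in a visible set, over which every covector is conormal to a measured ray. This set is empty as soon as $E$ lies in one side of the square. Second, the unfolded weight must be close to an analytic one, and in \cite{Hub14} the attenuation is $C^2$-close to zero.

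Other results on broken rays are due to Eskin \cite{Esk04}, Ilmavirta and Salo \cite{IS}, and Ilmavirta and Paternain \cite{IP}, who consider reflecting obstacles with the whole outer boundary accessible. Ilmavirta treated cones by reflection \cite{Ilm15}, and functions on the disc that are quasianalytic in the angle \cite{Ilm13}. See \cite{JR24} for a survey. Much of this work was prompted by Kenig and Salo \cite{KS}, who showed that partial data in the Calder\'on problem determine broken ray transforms with constant attenuation, and asked about injectivity for arbitrary open $E$.

For unbroken rays, arbitrary attenuations can be handled by complex analysis \cite{ABK, Nov, SU11, Esk04b}, also with data on the lines meeting an arc \cite{FST}. The special form of the weight matters, since a smooth positive weight can have a kernel \cite{Bom}. A further difficulty arises with a small window. A ray typically crosses the support of the unknown many times, and only the sum of these passages is recorded. For analytic weights the passages can be separated by the analytic wave front set (see \cite{JR26}), but a smooth attenuation destroys that structure.

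For the second question, the known results without reflections include boundary rigidity of simple surfaces \cite{PU}, recovery of the conformal class in the presence of hyperbolic trapping \cite{Gui}, and local rigidity in dimension at least three \cite{SUV}. Stefanov and Uhlmann \cite{SU09} allow incomplete data near generic metrics, provided that the conormals of the measured geodesics cover the cotangent bundle. That condition fails here. We know of no earlier theorem recovering a smooth metric from the broken rays through an arbitrarily small window.

Our proofs follow one ray. It leaves $E$, grazes the set on which the unknown is not yet determined, and returns to $E$ after possibly many more passages. The data say that a certain first integral of the geodesic flow is holomorphic in the direction variable at both ends of the ray. By an edge-of-the-wedge theorem it is then holomorphic all along the ray. For complex directions the transport equation has the unique continuation property, so we can go around the grazing point and discard all later passages. A family of analytic discs then carries the information across that point.

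Several ingredients come from earlier work. The complex structure is that of the transport twistor space of Bohr and Paternain \cite{BP}, and we use the local charts of Bohr, Monard and Paternain \cite{BMP}. The picture of the geodesics as a totally real surface with attached discs goes back to LeBrun and Mason \cite{LM}. Proving that a solution is both holomorphic and antiholomorphic in the direction is the strategy of \cite{SU11}, and reading the conformal structure from first integrals is that of \cite{PU}.

In \S\ref{sec:main} we state the results. The complex analysis is in \S\ref{sec:hol}, and the grazing ray is found in \S\ref{sec:rays}. We prove injectivity in \S\ref{sec:inj} and rigidity in \S\ref{sec:rig}.

\section{Statement of Main Results}\label{sec:main}

Let $\Omega$ be the interior of a compact convex polygon, and let $E\subset\partial\Omega$ be a nonempty open set containing no corner. Write $\Gamma_-(E)$ for the set of inward unit vectors based in $E$. A \emph{broken ray} is a unit speed geodesic that reflects at the sides with equal angles. Consider those $(x,\theta)\in\Gamma_-(E)$ whose broken ray $\gamma$ returns to $E$ without meeting a corner, and let $L$ be the time of first return. The vector reflected at $\gamma(L)$ is denoted by $T_{g,E}(x,\theta)\in\Gamma_-(E)$, where $g$ is the metric. We call $T_{g,E}$ the \emph{first return map}, and regard its domain as part of it.

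\subsection{Attenuated Case}

Let $g$ be the Euclidean metric $e$. For $\sigma\in C^\infty(\overline\Omega,\C^{m\times m})$ and $f\in L^2(\Omega,\C^m)$, the attenuated broken ray transform is defined almost everywhere by
\[
I_{\sigma,E}f(x,\theta)=\int_0^L w_\sigma(t)f(\gamma(t))\,dt,\qquad
\dot w_\sigma=-w_\sigma\,\sigma(\gamma(t)),\quad w_\sigma(0)=\mathrm{Id}.
\]
A polygon is \emph{rational} if its angles are rational multiples of $\pi$. In \S\ref{sec:rays} we define a dense $G_\delta$ subset of the space of convex $N$-gons, for each $N\ge3$, which contains all the rational ones. Its elements are called \emph{admissible}.

\begin{theorem}\label{thm:inj}
Let $\Omega$ be admissible, for example a square. Let $E\subset\partial\Omega$ be any nonempty open set, and let $\sigma\in C^\infty(\overline\Omega,\C^{m\times m})$ be constant near $\partial\Omega$. If $f\in L^2(\Omega,\C^m)$ has compact support in $\Omega$ and $I_{\sigma,E}f=0$, then $f=0$.
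\end{theorem}

There is no condition on the size or sign of $\sigma$. Matrix attenuations also give uniqueness for the non-abelian transform.

\begin{corollary}\label{cor}
Let $\Omega$ and $E$ be as above, and let $\sigma_1,\sigma_2\in C^\infty(\overline\Omega,\C^{m\times m})$ equal the same constant near $\partial\Omega$. If $w_{\sigma_1}(L)=w_{\sigma_2}(L)$ for all rays from $E$ to $E$, then $\sigma_1=\sigma_2$.
\end{corollary}

\begin{remark}
The support condition cannot be dropped. Let $E$ lie in the bottom side of $(0,1)^2$ and let $\sigma=0$. Then every $f=f(x_2)$ with mean zero is in the kernel. Horizontal rays never meet such an $E$, so the normal operator of \cite{Hub14} is not elliptic, and the perturbation argument used there is not available.
\end{remark}

\subsection{Non-Euclidean Case}

We now take the metric as the unknown. Travel times are not part of the data.

\begin{theorem}\label{thm:flat}
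Let $\Omega$ be admissible, let $E\subset\partial\Omega$ be nonempty and open, and let $K_0\subset\Omega$ be compact. There is an $\varepsilon>0$ with the following property. Suppose that the smooth metrics $g,\tg$ equal $e$ outside $K_0$ and are $\varepsilon$-close to $e$ in $C^2$. If $T_{g,E}=T_{\tg,E}$, then $g=\psi^*\tg$ for a diffeomorphism $\psi$ of $\overline\Omega$ that is the identity near $\partial\Omega$.
\end{theorem}

Smallness serves to keep one ray returning and free of conjugate points. In negative curvature it is unnecessary.

\begin{theorem}\label{thm:neg}
Let $\Omega$ be the interior of a compact polygon in the hyperbolic plane whose angles have the form $\pi/m_j$ with integers $m_j\ge2$. Let $E\subset\partial\Omega$ be nonempty and open. Let $g,\tg$ be smooth metrics of negative curvature that are equal to the hyperbolic metric near $\partial\Omega$. If $T_{g,E}=T_{\tg,E}$, then $g=\psi^*\tg$ for a diffeomorphism $\psi$ of $\overline\Omega$ that is the identity near $\partial\Omega$.
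\end{theorem}

\begin{remark}\label{rem:riem}
Theorem \ref{thm:inj} also holds along the broken rays of these metrics, for smooth $f$. In the setting of Theorem \ref{thm:flat} we require $\supp f\subset K_0$.
\end{remark}

\section{Holomorphic Extension in the Direction Variable}\label{sec:hol}

\subsection{The Twistor Space}

Let $(M,g)$ be an oriented surface. On its unit circle bundle $SM$, let $X$ generate the geodesic flow $\varphi_t$, let $V$ generate the rotation of the fibres, and put $Y=[V,X]$. A function $h$ is \emph{invariant} if $Xh=0$. It is \emph{fibrewise holomorphic} if its Fourier modes $h_k$ in the fibre angle vanish for $k<0$.

Let $Z$ be the closed unit disc bundle and $Z^\circ=Z\setminus SM$. In isothermal coordinates, $g=e^{2\lambda}|dz|^2$, we write its points as $(z,\mu)$ with $|\mu|\le1$, and $\mu=e^{i\theta}$ on $SM$. Then $X=\eta_++\eta_-$ and $Y=i(\eta_+-\eta_-)$, where
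\[
\eta_+=e^{-\lambda}\mu(\partial_z+i\lambda_zV),\qquad
\eta_-=e^{-\lambda}\mu^{-1}(\partial_{\bar z}-i\lambda_{\bar z}V).
\]
On functions holomorphic in $\mu$ we have $V=i\mu\partial_\mu$, and $e^\lambda\mu X$ becomes
\[
\Xi=\mu^2\partial_z+\partial_{\bar z}+(\lambda_{\bar z}-\mu^2\lambda_z)\mu\partial_\mu .
\]
The equations $\partial_{\bar\mu}h=\Xi h=0$ define a complex structure on $Z^\circ$ \cite{BP}. For open $U\subset M$, let $\A(U)$ be the space of smooth, invariant, fibrewise holomorphic functions on $SU$. They extend to smooth functions on $Z|_U$ that are holomorphic in $Z^\circ$. For $h\in\A(U)$ we have
\begin{equation}\label{eq:VY}
Vh=i\mu\partial_\mu h,\qquad Yh=2i\eta_+h=2ie^{-\lambda}\mu(\partial_zh-\lambda_z\mu\partial_\mu h).
\end{equation}
Also $\eta_-h_0=\eta_-h_1=0$. Thus $h_0$ is a holomorphic function on $U$, and $h_1$ is a holomorphic $1$-form.

A compact surface is \emph{simple} if it is nontrapping, has strictly convex boundary and has no conjugate points. We quote two results.

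\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{BP}. Let $M$ be simple, and let $\mathbb A\in C^\infty(SM,\C^{m\times m})$ have no modes below $-1$. Then $XR+\mathbb AR=0$ for some $R\in C^\infty(SM,GL(m,\C))$ such that $R$ and $R^{-1}$ are fibrewise holomorphic.
\item[(B)] \cite[Theorem 1.3]{BMP}. Let $M$ be the closed unit disc with a metric sufficiently $C^\infty$-close to the Euclidean one. Then there is a $\beta\in\A(M)^2$ which maps $Z^\circ$ biholomorphically onto an open subset of $\C^2$, and which embeds the space of oriented geodesics as a totally real surface.
\end{enumerate}

Taking $m=1$ and a logarithm in (A), we can solve $XG=F$ with smooth fibrewise holomorphic $G$ whenever $F$ is smooth and has no modes below $-1$. By the open mapping theorem, $G$ can be chosen with $\|G\|_{C^1}\le C\|F\|_{C^k}$ for some $C$ and $k$. After rescaling, (B) applies to a small disc about any point of any surface.

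We say that a function on an open subset of $SM$ is \emph{holomorphic at} $\xi\in SM$ if it has a continuous extension to a neighbourhood of $\xi$ in $Z$ that is holomorphic in $Z^\circ$. A holomorphic function of $\mu$ is determined by its boundary values on an arc. Hence such extensions are unique near $SM$, and they patch together along compact subsets of $SM$.

\emph{In this section, every neighbourhood in a conclusion depends only on the geometry and on the open sets in the hypotheses, and not on the functions.} This will be visible from the proofs, and it is needed in \S\ref{sec:inj}.

\subsection{Charts Along a Geodesic}

\begin{lemma}\label{lem:chart}
Let $\gamma$ be a geodesic segment in the interior of a simple surface $M$. There is a $\beta\in\A(M)^2$ such that $V\beta$ and $Y\beta$ are linearly independent over $\C$ at every $\dot\gamma(t)$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a maximal geodesic. The geodesics near $\gamma$ form a two-dimensional manifold, and the projection onto it is a submersion with kernel $\R X$. Let $V(t)$ be the projection of $V$ at $\dot\gamma(t)$. If $V(t)$ and $V(t')$ were parallel for some $t\ne t'$, then $\gamma(t)$ and $\gamma(t')$ would be conjugate. So the vectors $V(t)$ turn through an angle less than $\pi$. We can therefore choose real functions $\phi_1,\phi_2$ of the geodesic, with independent differentials at $\gamma$, such that $V\phi_j>0$ along $\dot\gamma$.

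Let $\chi$ be a cutoff function of the geodesic, equal to $1$ near $\gamma$, on whose support $V\phi_j>0$. Put $h=\chi e^{i\nu\phi_j}$ with $\nu$ large. For $k<0$, the $\theta$-derivative of the phase $\nu\phi_j-k\theta$ is at least $c\nu+|k|$. Integration by parts shows that $n=\sum_{k<0}h_k$ is $O(\nu^{-\infty})$ in $C^\infty(SM)$. The function $X(h-n)=-Xn$ has no modes below $-1$. Hence it equals $XG$ for a fibrewise holomorphic $G$ with $\|G\|_{C^1}=O(\nu^{-\infty})$. Then $\beta^j=h-n-G$ belongs to $\A(M)$, and along $\dot\gamma$
\[
d\beta^j=i\nu e^{i\nu\phi_j}d\phi_j+O(\nu^{-\infty}).
\]
Since $V$ and $Y$ project to a basis, $\beta=(\beta^1,\beta^2)$ has the required property for large $\nu$.
\end{proof}

Suppose that $\beta\in\A(M)^2$ and that $V\beta$, $Y\beta$ are independent at $\xi\in SM$. Then $\beta$ embeds the geodesics passing near $\xi$ as a totally real surface $\Sigma$, with tangent plane $\R V\beta+\R Y\beta$. In the \emph{blow-up} of $\C^2$ along $\Sigma$, each $p\in\Sigma$ is replaced by its circle of normal rays. We write these as $(p,[iv])$ with $0\ne v\in T_p\Sigma$.

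\begin{lemma}\label{lem:polar}
The map $\beta$ lifts to a diffeomorphism from a neighbourhood of $\xi$ in $Z$ onto a neighbourhood of $(\beta(\xi),[iV\beta(\xi)])$ in the blow-up.
\end{lemma}

\begin{proof}
Write $\mu=e^{i\theta-s}$. At $s=0$ we have $\beta\in\Sigma$ and $\partial_s\beta=iV\beta\notin T\Sigma$. So the lift is smooth and transversal to the boundary, where it equals $(\beta,[iV\beta])$. Its differential sends $V,Y$ to vectors projecting to a basis of $T\Sigma$. Along $X$ the point $\beta$ is fixed, while the ray turns at a nonzero rate, because $X(V\beta)=-Y\beta$. The inverse function theorem applies.
\end{proof}

\subsection{Propagation Along a Geodesic}

The next lemma is the edge-of-the-wedge theorem for a smooth edge (see \cite{Tum}). We include a proof of the form we need, based on the approximation scheme of Baouendi and Treves \cite{BT}.

\begin{lemma}\label{lem:edge}
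Let $\Sigma\subset\C^2$ be a smooth totally real surface, and let $v_1,v_2$ be a basis of $T_p\Sigma$. Let $H$ be continuous on $\Sigma$. Suppose that $H$ extends continuously to neighbourhoods of $(p,[iv_1])$ and $(p,[iv_2])$ in the blow-up, holomorphically off the boundary. Then it has such an extension near $(p,[iv])$ for every $v=c_1v_1+c_2v_2$ with $c_1,c_2>0$.
\end{lemma}

\begin{proof}
After a complex affine change of coordinates, $p=0$, $v_1=(1,0)$, $v_2=(0,1)$ and $\Sigma=\{s+i\phi(s)\}$, where $s\in\R^2$, $\phi(0)=0$ and $d\phi(0)=0$. Put $P(s,y)=s+i\phi(s)+iy$. There are $\rho>0$ and closed convex cones $\mathcal C_j$, with $v_j$ in their interiors, such that $H$ is continuous on
\[
\mathcal W_\rho=\{P(s,y): |s|,|y|\le\rho,\ y\in\mathcal C_1\cup\mathcal C_2\}
\]
and holomorphic where $y\ne0$. We may assume that $|d\phi|\le1/4$ for $|s|\le\rho$.

Let $\chi\in C_0^\infty(\{|s|<\rho\})$ equal $1$ for $|s|\le\rho/2$. Write $[w]^2=w_1^2+w_2^2$, and define entire functions
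\[
H_\nu(z)=\frac\nu\pi\int_\Sigma\chi(\re w)H(w)e^{-\nu[z-w]^2}\,dw_1\wedge dw_2 .
\]
If $z=P(s,y)\in\mathcal W_{\rho/8}$ and $w=P(s',ty)$ with $0\le t\le1$, then
\[
\re[z-w]^2\ge|s-s'|^2-\bigl(\tfrac14|s-s'|+(1-t)|y|\bigr)^2 .
\]
We use Stokes' theorem to replace $\Sigma$ by $\Sigma+iy$. The error is an integral over the set where $d\chi\ne0$. There the right side has a positive lower bound, so the error tends to zero. On $\Sigma+iy$ the right side is $\frac{15}{16}|s-s'|^2$. Substitute $s'=s+\tau/\sqrt\nu$, and use $\int_{\R^2}e^{-[J\tau]^2}\det J\,d\tau=\pi$ for $J=\mathrm{Id}+i\,d\phi(s)$. This gives $H_\nu\to H$ uniformly on $\mathcal W_{\rho/8}$.

It remains to fill a wedge about $v$ with discs whose boundaries lie in $\mathcal W_{\rho/8}$. On the parabola $\zeta_2=i(1-\zeta_1^2)-3\zeta_1$, with $\zeta_1=a+ib$, we have $\im\zeta=(b,\,1-3b+b^2-a^2)$. Let $\Lambda$ be the part of it where $0\le b\le(3-\sqrt5)/2$ and $a^2\le1-3b+b^2$. This is a closed disc with two real corners $\zeta^\pm=(\pm1,\mp3)$. On $\partial\Lambda$, the vector $\im\zeta$ is a nonnegative multiple of $v_1$ or $v_2$, and its length is at least a constant times the distance to the nearer corner. On the line $a=0$ there is an interior point $q\in\Lambda$ with $\im q$ a positive multiple of $v$.

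Given $z=P(s,y)$, put $\delta=|y|/|\im q|$. The points $\zeta^+,\zeta^-,q$ are not collinear, so there is a unique complex affine map $\mathcal L$ with
\[
\mathcal L(\zeta^\pm)=P\bigl(s+\delta(\zeta^\pm-\re q),0\bigr),\qquad \mathcal L(q)=z .
\]
As $s\to0$, $y\to0$ and $y/|y|\to v/|v|$, its linear part is $\delta(\mathrm{Id}+o(1))$. Since $\mathcal L(\zeta^\pm)\in\Sigma$, the $y$-coordinate of $\mathcal L(\zeta)$ is $\delta(\im\zeta+o(|\zeta-\zeta^\pm|))$. Hence $\mathcal L(\partial\Lambda)\subset\mathcal W_{\rho/8}$ for all $z$ in a small wedge about $v$. By the maximum principle, $H_\nu$ converges uniformly on this wedge and on its edge. The limit is the desired extension.
\end{proof}

In the next two propositions, $\gamma:[0,L]\to M$ is a geodesic in the interior of a simple surface, and $\xi(t)$ is either of its lifts $\pm\dot\gamma(t)$.

\begin{proposition}\label{prop:prop}
Let $h$ be smooth and invariant near $\xi([0,L])$. If $h$ is holomorphic at $\xi(0)$ and at $\xi(L)$, then it is holomorphic at every $\xi(t)$.
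\end{proposition}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:chart} for this lift. Then $h=H\circ\beta$ for a smooth function $H$ on $\Sigma$. By Lemma \ref{lem:polar}, $H$ satisfies the hypothesis of Lemma \ref{lem:edge} with $v_1=V\beta(\xi(0))$ and $v_2=V\beta(\xi(L))$. For $0<t<L$, the vector $V\beta(\xi(t))$ is parallel to neither of these. By continuity it lies in the open cone that they span. Apply Lemma \ref{lem:edge} and pull back by $\beta$.
\end{proof}

The following consequence is what separates the passages of a ray.

\begin{proposition}\label{prop:sep}
Let $0<b<L$, and let $W\subset M$ be an open set such that $\gamma|_{[0,b]}$ is a uniform limit of paths in $W$ from $\gamma(0)$ to $\gamma(b)$. Let $h^0\in\A(W)$. Suppose that $h$ is smooth and invariant near $\xi([0,L])$, equal to $h^0$ near $\xi(0)$, and holomorphic at $\xi(L)$. Then $h=h^0$ near $\xi(b)$.
\end{proposition}

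\begin{proof}
By Proposition \ref{prop:prop}, $h$ extends holomorphically to a neighbourhood $\mathcal N$ of $\xi([0,L])$ in $Z$. Choose neighbourhoods $\mathcal N_0,\mathcal N_b\subset\mathcal N\cap Z|_W$ of $\xi(0),\xi(b)$ that are products of a disc and a small boundary sector in $\mu$, with $h=h^0$ on $\mathcal N_0$. A path in $W$ close to $\gamma|_{[0,b]}$ lifts to a path in $\mathcal N\cap Z^\circ|_W$ from $\mathcal N_0$ to $\mathcal N_b$. The identity theorem gives $h=h^0$ on $\mathcal N_b\cap Z^\circ$, and by continuity on $\mathcal N_b$.
\end{proof}

\subsection{Extension Across a Point of Contact}

Let $\gamma$ be a geodesic with $\gamma(0)=x_0$. Take $r>0$ so small that the ball $B$ of radius $3r$ about $x_0$ is convex and lies in the interior of a simple disc to which (B) applies. The geodesic cuts $B$ into two convex halves. Let $B_-$ be the open half on its right.

\begin{proposition}\label{prop:contact}
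Let $W$ be an open set containing $B_-$ and $\gamma(\pm r)$, and let $h^0\in\A(W)$. Suppose that
\begin{equation}\label{eq:match}
h^0(\varphi_{-r}\xi)=h^0(\varphi_r\xi)\quad\text{for all $\xi$ near $\pm\dot\gamma(0)$.}
\end{equation}
Then there are a neighbourhood $U$ of $x_0$ and a cover of $SU$ by open sets $O_+,O_-$, with $\varphi_{\pm r}(O_\pm)\subset SW$, such that
\[
\widehat h=h^0\circ\varphi_{\pm r}\quad\text{on }O_\pm
\]
defines an element of $\A(U)$. It agrees with $h^0$ over $U\cap B_-$.
\end{proposition}

\begin{proof}
Use isothermal coordinates in which $\dot\gamma(0)$ has $\theta=0$. The directions at $x_0$ with $\sin\theta<0$ then point into $B_-$. For a small $\theta_1>0$, and then a small ball $U_1$ about $x_0$, put
\[
O_\pm=\{(x,\theta)\in SU_1:\ \pm\sin\theta<\theta_1\}.
\]
By compactness we can arrange that $\varphi_{\pm r}(O_\pm)$ lies over $W$, that $\varphi_{\pm r}(O_\pm\setminus O_\mp)$ lies over $B_-$, and that \eqref{eq:match} holds on $O_+\cap O_-$. So $\widehat h$ is well defined, smooth and invariant. Let $\xi$ lie over $U_1\cap B_-$. For at least one sign with $\xi\in O_\pm$, the segment from $\xi$ to $\varphi_{\pm r}\xi$ stays over $B_-$, because $B_-$ is convex and a geodesic crosses $\gamma$ at most once in $B$. Hence $\widehat h=h^0$ over $U_1\cap B_-$.

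By \eqref{eq:match} and Proposition \ref{prop:prop}, applied to $\gamma|_{[-r,r]}$, the function $\widehat h$ is holomorphic at $\pm\dot\gamma(0)$. Thus it extends holomorphically to an open set $Z'\subset Z$ that contains these two vectors and $Z|_{U_1\cap B_-}$. Take $\beta$ from (B). Then $H=\widehat h\circ\beta^{-1}$ is holomorphic on the open set $\mathcal U=\beta(Z'\cap Z^\circ)\subset\C^2$.

Along a geodesic, the vector $V\beta$ stays in one tangent plane of $\Sigma$ and has derivative $-Y\beta$. So for small real $p$ there is a unique small time $\tau(\xi,p)$ such that $V\beta(\varphi_\tau\xi)$ is a positive multiple of $V\beta(\xi)+pY\beta(\xi)$. It vanishes at $p=0$ and is strictly decreasing in $p$. For a small $\kappa>0$ and $0\le s\le1$, put
\[
\zeta(x,\theta,s)=\varphi_\tau(x,\theta),\qquad \tau=\tau\bigl((x,\theta),\kappa s\sin\theta\bigr).
\]
We claim that there is a ball $U$ about $x_0$ such that $\zeta(x,\theta,s)\in Z'$ for all $\theta$, provided that
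\begin{equation}\label{eq:param}
x\in U\text{ and }s=1,\qquad\text{or}\qquad x\in U\cap B_-\text{ and }0\le s\le1 .
\end{equation}
Choose $\theta_2$, $\kappa$ and $U$ so small that this holds for $|\sin\theta|\le\theta_2$, using $\pm\dot\gamma(0)\in Z'$. For $|\sin\theta|\ge\theta_2$, the time $\tau$ has sign opposite to that of $\sin\theta$. Hence $\zeta(x_0,\theta,1)$ lies over $U_1\cap B_-$, and so does $\zeta(x,\theta,1)$ for $x\in U$ after shrinking $U$. If $x\in B_-$, the intermediate values of $s$ follow by convexity. This proves the claim.

By \eqref{eq:VY}, the maps
\[
A_\epsilon(\mu)=\beta(x,e^{-\epsilon}\mu)+\epsilon\kappa s\,\mu\,Y\beta(x,\mu)
\]
are holomorphic in the unit disc $\D$ and smooth up to its boundary. For $\mu=e^{i\theta}$,
\[
A_\epsilon=\beta+\epsilon\kappa s\cos\theta\,Y\beta+i\epsilon\,(V\beta+\kappa s\sin\theta\,Y\beta)+O(\epsilon^2).
\]
The second term is tangent to $\Sigma$. So in the blow-up, $A_\epsilon(e^{i\theta})$ converges to the image of $\zeta(x,\theta,s)$ as $\epsilon\to0$. By Lemma \ref{lem:polar}, $A_\epsilon(e^{i\theta})=\beta(\zeta_\epsilon)$ for points $\zeta_\epsilon\in Z^\circ$ tending to $\zeta$, uniformly on compact sets of parameters. Under \eqref{eq:param}, therefore, $A_\epsilon(\partial\D)\subset\mathcal U$ for small $\epsilon$, and
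\begin{equation}\label{eq:limit}
H(A_\epsilon(e^{i\theta}))\longrightarrow\widehat h(\zeta)=\widehat h(x,\theta)\quad\text{uniformly.}
\end{equation}

Consider the Banach space of continuous maps $A:\overline\D\to\C^2$ that are holomorphic in $\D$. On its open subset where $A(\partial\D)\subset\mathcal U$, the moments
\[
m_n(A)=\int_{\partial\D}H(A(\mu))\,\mu^n\,d\mu,\qquad n\ge0,
\]
are holomorphic functions of $A$. They vanish on the open set where $A(\overline\D)\subset\mathcal U$, and hence on every component that meets this set.

Fix $x\in U$ and $x_1\in U\cap B_-$. Starting from $(x_1,0)$, first increase $s$ to $1$, and then move $x_1$ to $x$ within $U$. For small $\epsilon$ this gives a path of discs with boundaries in $\mathcal U$. The first disc, $\beta(x_1,e^{-\epsilon}\mu)$, lies entirely in $\mathcal U$. So the moments of the last disc vanish. By \eqref{eq:limit}, $\widehat h(x,\cdot)$ has no negative modes.
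\end{proof}

\section{Supporting Rays}\label{sec:rays}

From now on $e$ is the background metric, Euclidean or hyperbolic, and $g=e$ near $\partial\Omega$. We extend $g$ by $e$ to the rest of the plane. In all three theorems, with $\varepsilon$ small in Theorem \ref{thm:flat}, $\overline\Omega$ then lies in a simple surface. Two distinct geodesic chords of $\overline\Omega$ meet at most once. Removing a chord leaves two convex pieces, which we call \emph{caps}.

Fix an open interval $E'$ in a side, oriented so that $\Omega$ is on its left, and a nonempty compact set $K\subset\Omega$. For $x\in E'$, let $\theta(x,y)\in(0,\pi)$ be the angle from the side to the geodesic joining $x$ to $y$, and put
\[
\theta(x)=\min_{y\in K}\theta(x,y).
\]
The broken ray with initial vector $(x,\theta(x))$ is the \emph{supporting ray} from $x$. Its first chord meets $K$, and the cap on its right does not. A ray from $E'$ is \emph{returning} if it reaches $E'$ again without first meeting a corner or an endpoint of $E'$.

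The angle $\theta(x)$ depends continuously on $x$, on $\Omega$, on $K$ in the Hausdorff metric, and on $g$ in $C^2$. A returning supporting ray therefore persists under small changes of these data and of $E'$, with the same sequence of reflecting sides.

\begin{lemma}\label{lem:return}
\begin{enumerate}
\item[(a)] For almost every $x\in E'$, the first chord of the supporting ray meets $K$ in exactly one point.
\item[(b)] If $\Omega$ is rational and $g$ is Euclidean, or if $\Omega$ and $g$ are as in Theorem \ref{thm:neg}, then some supporting ray is returning.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\theta(x)$ is locally Lipschitz. At a point of differentiability, every minimizing $y$ satisfies $\partial_x\theta(x,y)=\theta'(x)$. Thus the variation $(x,\theta(x))$ gives a nonzero normal Jacobi field that vanishes at all such $y$. There are no conjugate points on a chord, so $y$ is unique.

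(b) The first chords of two different supporting rays cross in $\Omega$. Otherwise one would lie to the right of the other and miss $K$. Unfold the rays by reflecting $\Omega$ successively across the sides that they hit. They become half-lines in the Euclidean plane, or geodesic rays in a complete plane of negative curvature, and no two meet again. Hence only countably many pass through a reflected corner or a reflected endpoint of $E'$. Also, their directions, or their endpoints at infinity, depend injectively and continuously on $x$, and so fill an interval.

In a rational polygon, for all but countably many directions, every infinite forward trajectory is dense in its invariant surface \cite{ZK, MT}. Such a trajectory returns to $E'$.

In the hyperbolic case the reflection group has a torsion-free subgroup of finite index. The geodesic flow on the closed, negatively curved quotient surface is topologically transitive \cite{KH}. So the vectors with dense forward orbit form a residual set. Membership of this set depends only on the endpoint at infinity. The vectors with endpoint in a given open interval form an open set, and those with endpoint in a countable set form a meagre set. Hence some supporting ray avoids the exceptional points and has a dense orbit. This ray is returning.
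\end{proof}

We now use a category argument in the manner of \cite{ZK}. Let $\mathcal P_k$ be the set of convex Euclidean $N$-gons that have a returning supporting ray whenever $|E'|\ge1/k$ and $\operatorname{dist}(K,\partial\Omega)\ge1/k$. We call $\Omega$ \emph{admissible} if it lies in the interior of $\mathcal P_k$ for every $k$.

Rational polygons are admissible. Indeed, let $\Omega_j\to\Omega$ with $\Omega$ rational, and suppose that $\Omega_j\notin\mathcal P_k$ because of $E'_j$ and $K_j$. Pass to a subsequence along which these sets converge. Lemma \ref{lem:return}(b) gives a returning supporting ray in the limit, and it persists for large $j$, which is a contradiction. Since rational polygons are dense, the admissible ones form a dense $G_\delta$ set.

Given $E$, we fix an interval $E'$ with $\overline{E'}\subset E$. Iterating the first return map shows that $T_{g,E}=T_{\tg,E}$ implies $T_{g,E'}=T_{\tg,E'}$, and that the two metrics have the same initial vectors of returning rays. In the same way $I_{\sigma,E}f=0$ implies $I_{\sigma,E'}f=0$.

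A returning ray has a thin unfolded neighbourhood, to which we pull back $g$, $\sigma$ and $f$. The unfolded $g$ and $\sigma$ are smooth, since $g=e$ and $\sigma$ is constant near $\partial\Omega$. We say that the ray \emph{unfolds simply} if such a neighbourhood is isometric to an open set in the interior of a simple surface.

\begin{proposition}\label{prop:ray}
Assume the hypotheses of one of the three theorems, with $\varepsilon$ sufficiently small in Theorem \ref{thm:flat}. Let $K\subset\Omega$ be nonempty and compact, with $K\subset K_0$ in Theorem \ref{thm:flat}. Then there is a returning supporting ray $\gamma$ which unfolds simply, and whose first chord meets $K$ in exactly one point. In Theorems \ref{thm:flat} and \ref{thm:neg}, the $\tg$-ray $\tgam$ with the same initial vector is also returning and unfolds simply.
\end{proposition}

\begin{proof}
In Theorems \ref{thm:inj} and \ref{thm:neg}, a returning supporting ray exists by admissibility or by Lemma \ref{lem:return}(b). By Lemma \ref{lem:return}(a), a nearby one has a single point of contact. The unfolded rays lie in large balls of the Euclidean plane or of a complete plane of negative curvature, and these balls are simple.

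Suppose that no $\varepsilon$ works in Theorem \ref{thm:flat}. Then the conclusion fails for sequences $g_j,\tg_j\to e$ in $C^2$ and $K_j\subset K_0$, and we may assume that $K_j\to K$. Take a returning Euclidean supporting ray for $K$. For large $j$ there are $g_j$-supporting rays for $K_j$ close to it, each with a single point of contact. They are returning, and so are the corresponding $\tg_j$-rays. Unfold along the Euclidean ray, and multiply $g_j-e$ and $\tg_j-e$ by a fixed cutoff equal to $1$ near it. The resulting metrics tend to $e$ in $C^2$, so a fixed large disc is simple for them when $j$ is large. This is a contradiction.
\end{proof}

Let $x_0=\gamma(t_0)$ be the point of contact. Choose a small $r$, with $B$ and $B_-$ as in Proposition \ref{prop:contact}. We call an open set \emph{adapted} if it contains
\[
B_-\ \cup\ \gamma([0,t_0-r])\ \cup\ \{\gamma(t_0+r)\}.
\]
An adapted set satisfies the hypothesis on $W$ in Proposition \ref{prop:contact}. It also satisfies that of Proposition \ref{prop:sep} with $b=t_0+r$, since a path can pass $x_0$ on the right.

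\section{Injectivity of $I_{\sigma,E}$}\label{sec:inj}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Suppose that $K=\supp f$ is nonempty. Take $\gamma$ from Proposition \ref{prop:ray} and unfold it to a segment $\gamma:[0,L]\to\R^2$. Cut off the unfolded $\sigma$ and $f$ away from this segment. Set $f=0$ beyond its two ends, near which $f$ already vanishes. Both functions are now supported in a large disc $M$, and they are unchanged near $\gamma([0,t_0+r])\cup\overline B$ if $r$ is small.

By (A) there is an $R$ with $XR=\sigma R$ such that $R^{\pm1}$ are fibrewise holomorphic. Along any line, $R(\xi)R(\varphi_t\xi)^{-1}$ is the weight $w_\sigma(t)$. Put $F=R^{-1}f$. This function is fibrewise holomorphic. By hypothesis, its integral vanishes over almost every oriented line near $\gamma$ or near its reverse.

Let $\rho_\delta$ be a mollifier supported in the left half, relative to $\dot\gamma$, of the ball of radius $\delta$ about the origin. Let $F_\delta=F*\rho_\delta$, the convolution being in $x$. Then $F_\delta$ is smooth and fibrewise holomorphic. For all small $\delta$, it integrates to zero over the lines in a fixed neighbourhood of $\gamma$ and of its reverse. It also vanishes over a fixed adapted set $W$ and over a fixed neighbourhood of $\gamma(L)$.

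Choose a smooth fibrewise holomorphic $G$ with $XG=F_\delta$. Then $G\in\A(W)$, and the same holds near $\gamma(L)$. Near either lift of $\gamma$, the function
\[
h(\xi)=G(\xi)-\int_{-\infty}^0F_\delta(\varphi_t\xi)\,dt
\]
is invariant, and it equals $G$ at both ends. It equals $G$ near $\pm\dot\gamma(t_0-r)$ because $F_\delta$ vanishes near $\gamma([0,t_0-r])$. By Proposition \ref{prop:sep}, it also equals $G$ near $\pm\dot\gamma(t_0+r)$. Since $h$ is invariant, $h^0=G$ satisfies \eqref{eq:match} at $x_0$.

Proposition \ref{prop:contact} now gives $\widehat h\in\A(U)$, where the ball $U$ and the sets $O_\pm$ do not depend on $\delta$. The function $v_\delta=\widehat h-G$ is fibrewise holomorphic, solves $Xv_\delta=-F_\delta$, and vanishes over $U\cap B_-$. On $O_\pm$ it equals $\int_0^{\pm r}F_\delta(\varphi_t\xi)\,dt$. Hence it converges in $L^2(SU)$ to some $v$ as $\delta\to0$. Then $u=Rv$ is fibrewise holomorphic, vanishes over $U\cap B_-$, and satisfies
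\[
Xu-\sigma u=-f,\qquad u(\xi)=\int_0^{\pm r}w_\sigma(t)f(\gamma_\xi(t))\,dt\quad\text{on }O_\pm .
\]
Here $\gamma_\xi$ is the line with initial vector $\xi$.

The last formula does not involve $R$. Applying the same argument to $\overline\sigma$ and $\overline f$, with the same open sets, shows that $\overline u$ is fibrewise holomorphic as well. Thus $u$ depends on $x$ alone. In the transport equation $Xu$ is then odd in the direction, and the other terms are even. So $u$ is constant on $U$, hence zero, and $f=0$ on $U$. This contradicts $x_0\in\supp f$.
\end{proof}

Euclidean geometry was used only for the convolution. For smooth $f$ we may take $F_\delta=F$ and work in the simple surface given by Proposition \ref{prop:ray}. This proves Remark \ref{rem:riem}.

\begin{proof}[Proof of Corollary \ref{cor}]
Along a ray, the derivative of $w_{\sigma_1}w_{\sigma_2}^{-1}$ is $-w_{\sigma_1}(\sigma_1-\sigma_2)w_{\sigma_2}^{-1}$, and its integral is zero. The linear map $J\mapsto w_{\sigma_1}Jw_{\sigma_2}^{-1}$ on $\C^{m\times m}$ is the weight of the attenuation $J\mapsto\sigma_1J-J\sigma_2$. Apply Theorem \ref{thm:inj} to $f=\sigma_1-\sigma_2$.
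\end{proof}

\section{Scattering Rigidity}\label{sec:rig}

We prove Theorems \ref{thm:flat} and \ref{thm:neg} together. In Theorem \ref{thm:flat}, we first enlarge $K_0$ so that its complement in $\overline\Omega$ is a union of thin caps, one along each side. We will repeatedly use that an isometric immersion of a connected surface is determined by its restriction to any nonempty open subset.

Call a $g$-cap $Q$ \emph{good} if there is an isometric immersion of $(Q,g)$ into the plane with the metric $\tg$, which is the identity near $Q\cap\partial\Omega$. The intersection of two caps is convex, and if nonempty it contains an arc of $\partial\Omega$. So the immersions of all good caps fit together. Extending by the identity outside $\overline\Omega$, we obtain an orientation preserving isometric immersion $\psi$ on an open subset $W$ of the plane. Thin caps along the sides are good. Hence the complement $K$ of $W$ is a compact subset of $\Omega$, and of $K_0$ in Theorem \ref{thm:flat}.

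If $K$ is empty, then $\psi$ is a local isometry between complete planes. It is therefore a diffeomorphism, and we are done. Suppose that $K$ is nonempty, and take $\gamma$, $\tgam$ and $x_0=\gamma(t_0)$ from Proposition \ref{prop:ray}. We will find a good cap containing $x_0$.

Let $Q\subset W$ be the cap to the right of the first chord of $\gamma$. Its points are joined to $x=\gamma(0)$ by geodesics in $Q$, so $\psi=\widetilde{\exp}_x\circ\exp_x^{-1}$ on $Q$. Thus $\psi|_Q$ extends smoothly to the chord, and maps it to the $\tg$-geodesic with the same initial vector. The image ends on $\partial\Omega$, and a geodesic that leaves $\overline\Omega$ never comes back. So the image is the first chord of $\tgam$. Put $\widetilde x_0=\tgam(t_0)$.

\subsection{Removing the Later Passages}

Unfold $\gamma:[0,L]\to M$ and $\tgam:[0,\widetilde L]\to\widetilde M$ into simple surfaces. By Lemma \ref{lem:chart} there is an $H\in\A(\widetilde M)^2$ that is injective on the geodesics near $\tgam$. For $\xi$ near the lift $\dot\gamma([0,L])$, let $\iota(\xi)$ be the vector with which the $g$-geodesic through $\xi$ leaves $E'$. Put
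\[
h(\xi)=H(\iota(\xi)).
\]
This function is smooth and invariant, and it equals $H=H\circ d\psi$ near $\dot\gamma(0)$.

Both unfolded metrics equal $e$ near the final endpoints. Let $\Phi$ be the isometry of $e$ that identifies the last copy of $\Omega$ along $\gamma$ with the last copy along $\tgam$. Since the return maps agree, $d\Phi$ takes the final vector of each $g$-geodesic near $\gamma$ to that of the $\tg$-geodesic with the same initial vector. Hence $h=H\circ d\Phi$ near $\dot\gamma(L)$.

The map $\Phi$ preserves orientation. Indeed, neither ray has conjugate points, so turning the initial direction to the left moves the endpoint to the left of the ray in both surfaces. It follows that $h$ is holomorphic at $\dot\gamma(L)$.

Near the first chords the unfolded metrics are $g$ and $\tg$ themselves. So if $r$ is small, then $H\circ d\psi\in\A(W_1)^2$ for a small adapted set $W_1\subset W$. Proposition \ref{prop:sep} gives $h=H\circ d\psi$ near $\dot\gamma(t_0+r)$. By the injectivity of $H$, the vector $d\psi(\xi)$ lies on the $\tg$-geodesic issued from $\iota(\xi)$, for $\xi$ near $\dot\gamma(t_0+r)$. The same is true near $\dot\gamma(t_0-r)$, because $\psi$ is an isometry near $\gamma([0,t_0-r])$. Consequently
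\begin{equation}\label{eq:same}
d\psi(\varphi_{-r}\xi)\ \text{ and }\ d\psi(\varphi_r\xi)\ \text{ lie on one oriented $\tg$-geodesic}
\end{equation}
for $\xi$ near $\dot\gamma(t_0)$. By reversal this also holds near $-\dot\gamma(t_0)$. The segment joining the two vectors is close to $\tgam([t_0-r,t_0+r])$.

\subsection{Extending the Isometry}

Let $\beta$ be given by (B) on a small disc about $\widetilde x_0$ for the metric $\tg$, and let $\Sigma$ be its surface of geodesics. We may assume that $r$ was chosen small compared with this disc. By \eqref{eq:same}, the map $h^0=\beta\circ d\psi$ satisfies \eqref{eq:match}. Proposition \ref{prop:contact} yields $\widehat h\in\A(U)^2$ on a ball $U$ about $x_0$. It equals $\beta\circ d\psi$ over $U\cap B_-$, and by its defining formula it maps $SU$ into $\Sigma$.

The zeroth mode $\beta_0$ embeds the disc about $\widetilde x_0$ as a complex curve in $\C^2$. The holomorphic map $\widehat h_0$ equals $\beta_0\circ\psi$ on $U\cap B_-$. By the identity theorem, after shrinking $U$, it takes all its values in this curve. So $\widehat h_0=\beta_0\circ\psi_1$ for a holomorphic map $\psi_1$ on $U$ that extends $\psi|_{U\cap B_-}$. Similarly, the holomorphic $1$-forms $\widehat h_1$ and $\psi_1^*\beta_1$ agree on $U\cap B_-$, and hence on $U$.

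We claim that $\psi_1$ is an isometry near $x_0$. Let $v$ be a unit vector at $x\in U$, and write $d\psi_1v=c\,\widetilde v$, where $c>0$ and $\widetilde v$ is a $\tg$-unit vector. Compare the two analytic discs
\[
A(\mu)=\widehat h(x,\mu v),\qquad A_0(\mu)=\beta(\psi_1(x),\mu\widetilde v).
\]
By the preceding paragraph, $\Delta=A-A_0$ satisfies
\begin{equation}\label{eq:jet}
\Delta(0)=0,\qquad \Delta'(0)=(c-1)A_0'(0).
\end{equation}
We have $\Delta=0$ when $x\in B_-$. By continuity, $\Delta\to0$ uniformly as $x\to x_0$.

Along the closed fibre over $\psi_1(x)$, the vectors $V\beta/\mu$ and $Y\beta/\mu$ form a holomorphic frame of $\C^2$. For $|\mu|=1$ this holds because $\Sigma$ is totally real. For $|\mu|<1$ it follows from \eqref{eq:VY}, since $\beta$ is a biholomorphism and $\partial_z\beta$, $\partial_\mu\beta$ span the image of $d\beta$ over $\C$. So we can write
\[
\Delta=a\,V\beta+b\,Y\beta
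\]
with $a,b$ holomorphic in $\D$ and continuous on $\overline\D$. By \eqref{eq:jet}, $b(0)=0$ and $a(0)=-i(c-1)$.

For $|\mu|=1$, both $A(\mu)$ and $A_0(\mu)$ lie on $\Sigma$, whose tangent plane at $A_0(\mu)$ is $\R V\beta+\R Y\beta$. Hence $|\im a|+|\im b|\le C|\Delta|^2$ on the circle. A holomorphic function $a$ with $\re a(0)=0$ satisfies $\|a\|^2\le2\|\im a\|^2$ in $L^2(\partial\D)$, and the same applies to $b$. Therefore
\[
\|\Delta\|_{L^2(\partial\D)}\le C\,\|\Delta\|_{L^\infty(\partial\D)}\|\Delta\|_{L^2(\partial\D)},
\]
with $C$ independent of $x$ near $x_0$. This forces $\Delta=0$ for $x$ close to $x_0$. By \eqref{eq:jet} we get $c=1$, which proves the claim.

\begin{proof}[End of the proof of Theorems \ref{thm:flat} and \ref{thm:neg}]
Every point of the first chord of $\gamma$ is now the centre of a convex ball carrying an isometric immersion that agrees with $\psi$ to the right of the chord. We use $\psi_1$ at $x_0$, and $\psi$ at all other points. If two of these balls meet, their intersection is convex and contains a point of the chord, so the two immersions agree on it. Thus $\psi|_Q$ extends to a neighbourh of $\overline Q$, and the extension is the identity near the ends of the chord. Turning the chord slightly to the left about $\gamma(0)$ gives a good cap that contains $x_0$. This contradicts $x_0\in K$.
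\end{proof}

\section{Discussion}

The shape of the polygon enters only through the existence of one returning supporting ray. Theorems \ref{thm:inj} and \ref{thm:flat} would therefore hold for every convex polygon if such rays always existed. We have not been able to decide this. Poincar\'e recurrence is not enough, since the supporting rays form a set of measure zero. Nonconvex polygons need a further idea, because the first chords from $E$ may all cross the support transversally.

Our arguments give no stability estimate, as they rest on analytic continuation. The nonlinear results are also specific to dimension two, where the directions can be complexified into a complex surface. It would be interesting to know whether a smooth, nearly Euclidean metric in a mirrored cube is determined from an arbitrarily small window.

\begin{thebibliography}{BMP26}

\bibitem[ABK98]{ABK} E.~V. Arbuzov, A.~L. Bukhgeim and S.~G. Kazantsev, \emph{Two-dimensional tomography problems and the theory of $A$-analytic functions}, Siberian Adv. Math. 8 (1998), 1--20.

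\bibitem[BT81]{BT} M.~S. Baouendi and F.~Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. 113 (1981), 387--421.

\bibitem[BMP26]{BMP} J.~Bohr, F.~Monard and G.~P. Paternain, \emph{Local and global blow downs of transport twistor space}, SIGMA 22 (2026), 045; arXiv:2403.05985.

\bibitem[BP23]{BP} J.~Bohr and G.~P. Paternain, \emph{The transport Oka--Grauert principle for simple surfaces}, J. \'Ec. polytech. Math. 10 (2023), 727--769.

\bibitem[Bom93]{Bom} J.~Boman, \emph{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. 61 (1993), 395--401.

\bibitem[Esk04a]{Esk04} G.~Eskin, \emph{Inverse boundary value problems in domains with several obstacles}, Inverse Problems 20 (2004), 1497--1516.

\bibitem[Esk04b]{Esk04b} G.~Eskin, \emph{On non-abelian Radon transform}, Russ. J. Math. Phys. 11 (2004), 391--408.

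\bibitem[FSU08]{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.

\bibitem[FST17]{FST} H.~Fujiwara, K.~Sadiq and A.~Tamasan, \emph{Partial inversion of the 2D attenuated X-ray transform with data on an arc}, arXiv:1710.07676.

\bibitem[Gui17]{Gui} C.~Guillarmou, \emph{Lens rigidity for manifolds with hyperbolic trapped sets}, J. Amer. Math. Soc. 30 (2017), 561--599.

\bibitem[Hub14]{Hub14} M.~Hubenthal, \emph{The broken ray transform on the square}, J. Fourier Anal. Appl. 20 (2014), 1050--1082; arXiv:1302.6193.

\bibitem[Hub15]{Hub15} M.~Hubenthal, \emph{The broken ray transform in $n$ dimensions with flat reflecting boundary}, Inverse Probl. Imaging 9 (2015), 143--161.

\bibitem[Ilm13]{Ilm13} J.~Ilmavirta, \emph{Broken ray tomography in the disc}, Inverse Problems 29 (2013), 035008.

\bibitem[Ilm15]{Ilm15} J.~Ilmavirta, \emph{A reflection approach to the broken ray transform}, Math. Scand. 117 (2015), 231--257.

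\bibitem[IP22]{IP} J.~Ilmavirta and G.~P. Paternain, \emph{Broken ray tensor tomography with one reflecting obstacle}, Comm. Anal. Geom. 30 (2022), 1269--1300.

\bibitem[IS16]{IS} J.~Ilmavirta and M.~Salo, \emph{Broken ray transform on a Riemann surface with a convex obstacle}, Comm. Anal. Geom. 24 (2016), 379--408.

\bibitem[JR24]{JR24} S.~R. Jathar and J.~Railo, \emph{Survey on broken ray transforms}, arXiv:2410.04908.

\bibitem[JR26]{JR26} S.~R. Jathar and J.~Railo, \emph{Double fibration transforms: geometry and microlocal analysis}, arXiv:2611.01760.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KS13]{KS} C.~Kenig and M.~Salo, \emph{The Calder\'on problem with partial data on manifolds and applications}, Anal. PDE 6 (2013), 2003--2048.

\bibitem[LM02]{LM} C.~LeBrun and L.~J. Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. 61 (2002), 453--535.

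\bibitem[MT02]{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem[Nov02]{Nov} R.~G. Novikov, \emph{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. 40 (2002), 145--167.

\bibitem[PU05]{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem[SaU11]{SU11} M.~Salo and G.~Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. 88 (2011), 161--187.

\bibitem[StU09]{SU09} P.~Stefanov and G.~Uhlmann, \emph{Local lens rigidity with incomplete data for a class of non-simple Riemannian manifolds}, J. Differential Geom. 82 (2009), 383--409.

\bibitem[SUV21]{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021), 1--95.

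\bibitem[Tum95]{Tum} A.~Tumanov, \emph{Extending CR functions from manifolds with boundaries}, Math. Res. Lett. 2 (1995), 629--642.

\bibitem[ZK75]{ZK} A.~N. Zemlyakov and A.~B. Katok, \emph{Topological transitivity of billiards in polygons}, Math. Notes 18 (1975), 760--764.

\end{thebibliography}

\end{document}
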